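\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ev}{ev}

\title[Images of multilinear polynomials on $M_p(K)$]{Images of multilinear polynomials on $p\times p$ matrices in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{images of polynomials, multilinear polynomials, Lvov-Kaplansky conjecture, simple Lie algebras, multidegrees.}
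\subjclass{16R10, 16S50, 17B50, 15A54}

\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p>2$. We prove that a multilinear polynomial of any degree which takes a nonscalar value on $M_p(K)$ attains every traceless matrix, up to a scalar summand. It follows that the Lie analogue of the Lvov-Kaplansky conjecture is true for the simple Lie algebras $psl_p(K)$. The proof degenerates $M_p(K)$ to a Poisson algebra, which attaches to a polynomial an \emph{order} and a \emph{symbol}. When the symbol is not central, the scalar summand is not needed and the image contains $sl_p(K)$.
\end{abstract}

\maketitle

\section{Introduction}

According to the Lvov-Kaplansky conjecture, the values of a multilinear polynomial $f$ on the matrix algebra $M_n(K)$ form a vector space. Its main content is that, as soon as $f$ takes one nonscalar value, it takes every value in $sl_n(K)$. For polynomials of small degree this last assertion is Mesyan's conjecture \cite{Mesyan, FMS}.

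For $n=2$ and $K$ quadratically closed, the conjecture is a theorem of Kanel-Belov, Malev and Rowen \cite{KMR2}. For larger $n$, complete answers have been obtained by bounding the degree of $f$. Degree three was treated by Dykema and Klep \cite{DK} and by Vitas \cite{Vitas3}, and Vitas \cite{Vitas} recently proved the conjecture over $\mathbb C$ when $n$ is large in terms of the degree. Without a bound on the degree, there is a partial classification for $n=3$ \cite{KMR3}, and there are lower bounds for the dimension of the image \cite{KMRpc}. The survey \cite{Survey} describes these and related results.

The question also makes sense for other algebras. Gargate and de Mello \cite{GM} answered it for upper triangular matrices over infinite fields, by means of an invariant of $f$ called its commutator-degree. Kanel-Belov, Kunyavskii and Plotkin \cite{KKP} asked whether a multilinear Lie polynomial on a Chevalley algebra is always zero or surjective. Lie polynomials which are not identities of $sl_2$ are known to be dominant \cite{BGKP}.

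In this paper we treat all degrees at once, for matrices whose size is the characteristic of the field.

\begin{theorem}\label{intro}
Let $K$ be an algebraically closed field of characteristic $p>2$.
\begin{enumerate}
\item If a multilinear polynomial $f$ takes a nonscalar value on $M_p(K)$, then for every $A\in sl_p(K)$ there is $\lambda\in K$ such that $A+\lambda I$ is a value of $f$.
\item The image of a multilinear Lie polynomial on $psl_p(K)=sl_p(K)/KI$ is $\{0\}$ or $psl_p(K)$.
\end{enumerate}
\end{theorem}

No assumption is made on the Jordan form of $A$. We know of no earlier infinite family of simple Lie algebras, of unbounded rank, for which the conclusion of (2) has been proved. In Section 3 we define \emph{regular} polynomials, and for these we show that one can take $\lambda=0$. So the Lvov-Kaplansky conjecture holds for regular polynomials with traceless values. We do not prove the whole conjecture for $M_p(K)$; Section 5 states what is missing.

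The proof has two parts. First, we use the classical fact that $M_p(K)$ is a quotient of the Weyl algebra (see \cite{FKS} for its use in PI-theory). The leading term of $f$ on this algebra satisfies a long list of linear relations. Second, we impose the equations $f=A$ one at a time and follow the multidegree modulo $p$ of the solution set. The linear relations prevent the solutions from escaping to infinity. Multidegrees are a standard tool \cite[Chapter 8]{MS}, and our use of them is in the spirit of the theorem of Alon and F\"uredi \cite{AF}; see also \cite{FN}. Gradings by the cyclic shift already appear in \cite{KMRpc, DK, Vitas}.

\section{Preliminaries}

From now on $K$ is algebraically closed of characteristic $p>2$, and we fix $\kappa\in K\setminus\F_p$. We write
\[f=\sum_{\sigma\in S_m}\lambda_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)}\]
for a multilinear polynomial, and call it \emph{noncentral} if some value of $f$ on $M_p(K)$ is not scalar. The image $f(M_p(K))$ is closed under conjugation and under multiplication by scalars.

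We need multidegrees for a grading which has torsion and is not positive, so we prove the facts that we use. Let $\Lambda=\Z^m\times\Z\times\Z/p\Z$. Denote by $[\nu]$ the element of the group ring $\Z[\Lambda]$ corresponding to $\nu\in\Lambda$, and by $\mathfrak a$ the augmentation ideal. Let $R=K[X_1,\dots,X_D]$ be $\Lambda$-graded with homogeneous variables, and let $\mathfrak m=(X_1,\dots,X_D)$. All $R$-modules are graded and finitely generated. We put $\codim M=D-\dim M_{\mathfrak m}$, which is $\infty$ if $M_{\mathfrak m}=0$.

The Koszul homology spaces $H_j(X_1,\dots,X_D;M)$ are graded and finite dimensional. The alternating sum of their graded dimensions is an element $\chi_R(M)\in\Z[\Lambda]$. It is additive on exact sequences, and a shift of degrees multiplies it by some $[\nu]$. If $R'=R/(X_D)$, the long exact sequence of Koszul homology gives
\begin{equation}\label{koszul}
\chi_R(M)=\chi_{R'}(M/X_DM)-[\deg X_D]\,\chi_{R'}(0:_MX_D).
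\end{equation}

A proper graded ideal $P$ is a \emph{graded prime} if every homogeneous element outside $P$ is a nonzerodivisor on $R/P$. An ideal which is maximal among the annihilators of nonzero homogeneous elements of $M$ is a graded prime. Hence $M$ has a finite filtration whose factors are shifts of modules $R/P$, with $P$ a graded prime. We call it a prime filtration.

\begin{lemma}\label{codim}
If $\codim M\geq c\geq 0$, then $\chi_R(M)\in\mathfrak a^c$.
\end{lemma}

\begin{proof}
We use induction on $D$, the cases $D=0$ and $c=0$ being clear. We may assume $M=R/P$. If $X_D\in P$, then $\chi_R(M)=(1-[\deg X_D])\chi_{R'}(M)$, and $M$ has codimension at least $c-1$ over $R'$. If $X_D\notin P$, then $\chi_R(M)=\chi_{R'}(M/X_DM)$, and $M/X_DM$ has codimension at least $c$ over $R'$.
\end{proof}

Let $\zeta\in\mathbb C$ be a primitive $p$-th root of unity and $T=1-\zeta$. Let $\mathcal O$ be the localization of $\Z[\zeta][T_0,\dots,T_m]$ at $\mathfrak n=(T,T_0,\dots,T_m)$. It is a regular local ring with associated graded ring $\F_p[T,T_0,\dots,T_m]$. Consider the homomorphism
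\[\rho:\Z[\Lambda]\to\mathcal O,\qquad [(n,\beta,d)]\mapsto (1-T_0)^\beta\zeta^d\prod_{i=1}^m(1-T_i)^{n_i}.\]
It maps $\mathfrak a$ into $\mathfrak n$. If $\codim M\geq c$, the class of $\rho(\chi_R(M))$ in $\mathfrak n^c/\mathfrak n^{c+1}$ is a form of degree $c$. Substituting $T=1$, $T_0=\kappa$ and $T_i=-\eta_i$ in it, we obtain a polynomial
\[Q_c(M)\in K[\eta_1,\dots,\eta_m],\qquad \deg Q_c(M)\leq c.\]
For example, $Q_0(R)=1$. For $\nu=(n,\beta,d)$, the same procedure with $c=1$ turns $1-[\nu]$ into
\[\lin(\nu)=\kappa\beta+d-\sum_i n_i\eta_i.\]

\begin{lemma}\label{multi}
Let $\codim M\geq c$.
\begin{enumerate}
\item $Q_c(M)$ is the sum of the $Q_c(R/P)$ over the factors of codimension exactly $c$ in a prime filtration of $M$.
\item If $G\in\mathfrak m$ is a homogeneous nonzerodivisor on $M$, then $\codim M/GM\geq c+1$ and $Q_{c+1}(M/GM)=\lin(\deg G)\,Q_c(M)$.
\item If $c\geq2$ and $M$ is killed by two variables whose degrees lie in $0\times\Z\times\Z/p\Z$, then $\deg Q_c(M)\leq c-2$.
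\item Suppose $\deg X_i=(\mathbf e_i,\beta_i,d_i)$ for $1\leq i\leq m$, where $\mathbf e_i$ is the $i$-th unit vector. Suppose some element of the annihilator of $M$ becomes a nonzero scalar multiple of $X_1\cdots X_m$ when the other variables are set to zero. Then $Q_c(M)$ vanishes at $(\kappa\beta_1+d_1,\dots,\kappa\beta_m+d_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (2) follow from additivity and Lemma \ref{codim}. For (3), apply \eqref{koszul} to the two variables. This writes $\chi_R(M)$ as $(1-[\nu])(1-[\nu'])$ times an element of $\mathfrak a^{c-2}$, where $\lin(\nu)$ and $\lin(\nu')$ are constants.

For (4), apply \eqref{koszul} to all the variables other than $X_1,\dots,X_m$. Then $\chi_R(M)$ becomes a $\Z[\Lambda]$-combination of classes of $K[X_1,\dots,X_m]$-modules killed by $X_1\cdots X_m$. Such a module has a filtration in which each factor is killed by some $X_i$. So $\chi_R(M)$ lies in the ideal generated by the elements $1-[\deg X_i]$, $i\leq m$. The images of these elements in $\mathcal O$ are killed by the local endomorphism which fixes $\zeta$ and $T_0$ and sends $1-T_i$ to $(1-T_0)^{-\beta_i}\zeta^{-d_i}$. On the associated graded ring it induces $T_i\mapsto-\beta_iT_0-d_iT$, and the assertion follows.
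\end{proof}

\section{The Order and the Symbol of a Polynomial}

In this section we extract a leading term from $f$ and prove the linear relations it satisfies. Let $h$ be a central indeterminate and
\[\A=K[h]\langle u,y\rangle/(uy-yu-h,\ u^p).\]
The monomials $h^jy^bu^a$ with $a<p$ form a basis of $\A$. The algebra is bigraded by $\deg u=(1,0)$, $\deg y=(0,1)$ and $\deg h=(1,1)$. The subalgebra $Z=K[h,y^p]$ is central.

Put $z=1+u$ and $t=yz$. Then
\[z^p=1,\qquad zt=(t+h)z,\qquad y^kz^k=t(t-h)\cdots(t-(k-1)h).\]
In particular $y^p=t^p-h^{p-1}t$. It follows that $\A$ is a free $Z$-module with basis
\[e_\gamma=t^\beta z^d,\qquad \gamma=(\beta,d)\in\{0,\dots,p-1\}\times\Z/p\Z.\]
Also, $\A$ is $\Z/p\Z$-graded, with $z$ in degree $1$ and $t,h$ in degree $0$. We index rows and columns by $\F_p$ and identify $\A/(h-1,y^p)$ with $M_p(K)$ through
\[t=\sum_a aE_{a,a},\qquad z=\sum_aE_{a,a+1}.\]
The $e_\gamma$ form a basis of $M_p(K)$. All of them are traceless except $e_{(p-1,0)}$.

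The quotient $B=\A/h\A=K[u,y]/(u^p)=K[t,z]/(z^p-1)$ is commutative. The commutator of $\A$, divided by $h$, induces on $B$ the Poisson bracket $\{F,G\}=F_uG_y-F_yG_u$. Let $C_0=0$ and $C_1=Z$, and let $\overline C_\eps$ be the image of $C_\eps$ in $B$.

\begin{definition}
For $\eps\in\{0,1\}$, let $r_\eps$ be the supremum of the integers $r$ such that $f(\A)\subseteq C_\eps+h^r\A$. We call $r_0$ the \emph{order} of $f$, and we say that $f$ is \emph{regular} if $r_0=r_1<\infty$. If $r_\eps<\infty$, define $g_\eps:B^m\to B/\overline C_\eps$ as follows: lift the arguments to $\A$, write the value of $f$ as $c+h^{r_\eps}G$ with $c\in C_\eps$, and take the class of $G$. We call $g_0$ the \emph{symbol} and $g_1$ the \emph{reduced symbol} of $f$.
\end{definition}

The maps $g_\eps$ are well defined, nonzero and $K[y^p]$-multilinear. We have $r_0\leq r_1$, and $r_1<\infty$ if $f$ is noncentral. Regularity means that the symbol takes a value outside $K[y^p]$, and in that case $g_1$ is induced by $g_0$.

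The order can be read from the coefficients of $f$. For $d\in\F_p^m$, let $s_i(\sigma,d)$ be the sum of the $d_j$ over the variables $x_j$ which precede $x_i$ in $x_{\sigma(1)}\cdots x_{\sigma(m)}$.

\begin{proposition}
The order of $f$ is the least value of $k_1+\dots+k_m$, with $k_i\geq0$, for which there is $d\in\F_p^m$ with
\[S(k,d):=\sum_{\sigma\in S_m}\lambda_\sigma\prod_{i=1}^ms_i(\sigma,d)^{k_i}\neq0.\]
\end{proposition}

\begin{proof}
We have
\[f(t^{\beta_1}z^{d_1},\dots,t^{\beta_m}z^{d_m})=\sum_kS(k,d)\prod_i\binom{\beta_i}{k_i}h^{k_i}t^{\beta_i-k_i}\cdot z^{d_1+\dots+d_m}.\]
So $f(\A)\subseteq h^r\A$ if $S(k,d)=0$ whenever $\sum k_i<r$. For the converse take $\beta=k$ and look at the term free of $t$.
\end{proof}

By a \emph{monomial} of $B$ we mean an element $u^ay^b$ with $a<p$.

\begin{lemma}\label{span}
Assume $r=r_\eps<\infty$, and let $N_\eps$ be the span of the values of $g_\eps$.
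\begin{enumerate}
\item $g_\eps(u^{a_1}y^{b_1},\dots,u^{a_m}y^{b_m})$ is a scalar multiple of $u^{\sum a_i-r}y^{\sum b_i-r}$, and is zero if an exponent is negative. So $N_\eps$ is spanned by monomials.
\item $\{w,g_\eps(w_1,\dots,w_m)\}=\sum_ig_\eps(w_1,\dots,\{w,w_i\},\dots,w_m)$ for all $w,w_i\in B$.
\item $1\in N_0$ if $\eps=0$, and $u^{p-2}y^{p-1}\in N_1$ if $\eps=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the bigrading. For (2), apply $[w,\cdot\,]$ to a value of $f$ on $\A$ and divide by $h^{r+1}$; this is allowed since $\A/C_\eps$ has no $h$-torsion.

For (3), take a monomial $u^ay^b\in N_\eps$ outside $\overline C_\eps$. The automorphism $y\mapsto y+1$ of $\A$ preserves $C_\eps$, hence $N_\eps$. Let $j$ be the remainder of $b$ modulo $p$. Since $\binom bj\equiv1\pmod p$, we get $u^ay^j\in N_\eps$. By (2), $N_\eps$ is stable under brackets with $B$, and in particular under $\partial_u$ and $\partial_y$. This gives $1\in N_0$. If $\eps=1$, then $u^ay^j\neq1$, so $N_1$ contains $u$ or $y$. The identities
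\[\{y,u^2\}=-2u,\quad \{u,u^{p-1}y^{p-1}\}=-u^{p-1}y^{p-2},\quad \{u^{p-1}y^{p-2},y^2\}=-2u^{p-2}y^{p-1}\]
finish the proof.
\end{proof}

\begin{corollary}\label{scalars}
Let $r_0<\infty$. Then $f(M_p(K))$ contains the scalar matrices. If $r_0\leq p-2$, then $f$ is regular.
\end{corollary}

\begin{proof}
By Lemma \ref{span} there are monomials $Y_i=u^{a_i}y^{b_i}$ with $g_0(Y_1,\dots,Y_m)=c\in K\setminus\{0\}$. Then $\sum a_i=\sum b_i=r_0$. The value of $f$ on the corresponding elements of $\A$ has bidegree $(r_0,r_0)$, so it equals $ch^{r_0}$. This proves the first assertion.

Suppose $r_0\leq p-2$ and $g_0$ takes values in $K[y^p]$. Choose the $Y_i$ as above with $a_1$ maximal. The value $g_0(uY_1,Y_2,\dots,Y_m)$ is a multiple of $u$, so it is zero. Applying $\partial_u$ to it and using the maximality of $a_1$, we get $(a_1+1)c=0$. This is impossible, since $a_1\leq p-2$.
\end{proof}

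\begin{definition}
Let $r_1<\infty$. We put $\delta(f)=0$ if $u^{p-1}y^{p-1}\in N_1$, and $\delta(f)=1$ otherwise.
\end{definition}

\begin{example}
The polynomial $[x_1,x_2]\cdots[x_{2k-1},x_{2k}]$ has order $k$ and symbol $\{w_1,w_2\}\cdots\{w_{2k-1},w_{2k}\}$, so it is regular. It has $\delta=1$ for $k=1$. It has $\delta=0$ for $k\geq2$, since $\{u,u^{p-1}y\}\{uy^{p-1},y\}=u^{p-1}y^{p-1}$.
\end{example}

For the rest of this section assume $r_1<\infty$. Fix $\eps\in\{0,1\}$, where \emph{$\eps=0$ is allowed only if $f$ is regular}. Write $r=r_\eps=r_1$, $g=g_\eps$ and $\delta=\delta(f)$.

The next lemma is where the characteristic helps: a single derivation of $B$ detects vanishing in both variables. Let $\theta=z\partial_z+\kappa t\partial_t$. Then $\theta e_\gamma=\wt(\gamma)e_\gamma$, where
\[\wt(\beta,d)=\kappa\beta+d,\]
and these $p^2$ weights are distinct. Define
\[\varphi(u)=\sum_{j<p}\binom\kappa ju^j,\qquad v=t-\varphi(u)\in\A.\]
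The elements $h^jv^bu^a$ with $a<p$ form a basis of $\A$. Let $\mathcal F^n$ be the span of those with $(p+1)j+pb+a\geq n$, and let $\overline{\mathcal F}^n$ be its image in $B$.

From $zv=(v+h)z$ we get $uv^b=(v+h)^bu+(v+h)^b-v^b$. Hence $u\mathcal F^n\subseteq\mathcal F^{n+1}$, and therefore $\mathcal F^n\mathcal F^{n'}\subseteq\mathcal F^{n+n'}$. In $B$ we have $\theta u=1+u$ and
\[\theta v=\kappa v+\kappa\varphi-(1+u)\varphi'\in\kappa v+Ku^{p-1}.\]
Thus $\theta\overline{\mathcal F}^n\subseteq\overline{\mathcal F}^{n-1}$.

Let $\ev:B\to K$ be the homomorphism $t,z\mapsto1$, that is, $u,v\mapsto0$. Define a linear form $\ell$ on $B/\overline C_\eps$ by $\ell(G)=\ev(G)$ if $\eps=0$, and $\ell(G)=\ev\{G,v\}$ if $\eps=1$. Put $\tau=(p-1,1)$. Using $\{z,t\}=z$ and $\varphi'(0)=\kappa$, we find that $\ell(e_\tau)$ is $1$ or $1-\kappa$, respectively. In both cases $\ell(e_\tau)\neq0$.

\begin{lemma}\label{vanish}
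If $w_i\in\overline{\mathcal F}^{n_i}$ and $n=\sum n_i>r(p+1)+\eps$, then $\ell(g(w_1,\dots,w_m))=0$.
\end{lemma}

\begin{proof}
Lift $w_i$ to $\mathcal F^{n_i}$. The value $c+h^rG$ of $f$ on these lifts, with $c\in C_\eps$, lies in $\mathcal F^n$. If $\eps=0$, then $\ell(G)$ is the coefficient of the basis element $h^r$ in this value. It vanishes because $r(p+1)<n$. If $\eps=1$, then $\ell(G)$ is the coefficient of $h^{r+1}$ in $[c+h^rG,v]\in\mathcal F^{n+p}$. It vanishes because $(r+1)(p+1)<n+p$.
\end{proof}

We now restrict $f$ to suitable subspaces. By Lemma \ref{span} and the definition of $\delta$, there are monomials $Y_i=u^{a_i}y^{b_i}$ such that
\begin{equation}\label{top}
g(Y_1,\dots,Y_m)=c_0u^{p-1-\delta}y^{p-1},\qquad c_0\in K\setminus\{0\}.
\end{equation}
Then $\sum a_i=r+p-1-\delta$ and $\sum b_i=r+p-1$. Moreover $b_i<p$, since $g$ is $K[y^p]$-multilinear. Let
\[\mathcal E_i=\{0,\dots,b_i\}\times\Z/p\Z,\qquad \mathcal E=\mathcal E_1\times\dots\times\mathcal E_m.\]
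For $\alpha=(\alpha_1,\dots,\alpha_m)\in\mathcal E$ with $\alpha_i=(\beta_i,d_i)$, put
\[|\alpha|=\sum\beta_i,\quad d(\alpha)=\sum d_i,\quad e_\alpha=(e_{\alpha_1},\dots,e_{\alpha_m}),\quad \wt\alpha=(\wt\alpha_1,\dots,\wt\alpha_m).\]

Let $\Gamma$ be the set of all indices $\gamma$ if $\eps=0$, and of all $\gamma\neq(0,0)$ if $\eps=1$. For $\gamma=(\beta,d)\in\Gamma$, consider the coefficient of $e_\gamma$ in $f(e_\alpha)\in\A$. It is an element of $h^rZ$, homogeneous of degree $|\alpha|-\beta\leq r+p-1$ for the second component of the bigrading. So it cannot involve $y^p$, and it equals $c_{\alpha,\gamma}h^{|\alpha|-\beta}$ for some $c_{\alpha,\gamma}\in K$. Moreover,
\begin{equation}\label{support}
c_{\alpha,\gamma}=0\quad\text{unless}\quad|\alpha|-\beta\geq r\ \text{ and }\ d=d(\alpha).
\end{equation}
Thus $c_{\alpha,\gamma}$ is the coefficient of $e_\gamma$ in the \emph{matrix} $f(e_\alpha)$. Put $\gamma(\alpha)=(|\alpha|-r,d(\alpha))$. Let $c(\alpha)=c_{\alpha,\gamma(\alpha)}$ if $\gamma(\alpha)\in\Gamma$, and $c(\alpha)=0$ otherwise. Then $g(e_\alpha)=c(\alpha)e_{\gamma(\alpha)}$.

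If $\delta=1$, then
\begin{equation}\label{trace}
c_{\alpha,(p-1,0)}=0\quad\text{for all }\alpha\in\mathcal E.
\end{equation}
Indeed, otherwise $|\alpha|=r+p-1$ and $g(e_\alpha)$ is a nonzero multiple of $t^{p-1}=y^{p-1}(1+u)^{p-1}$. As $N_1$ is spanned by monomials, it would contain $u^{p-1}y^{p-1}$.

Let $\Gamma^*$ be obtained from $\Gamma$ by removing $\tau$, and also $(p-1,0)$ if $\delta=1$. It has
\[L=p^2-1-\eps-\delta\]
elements. The main result of this section is the following.

\begin{proposition}\label{relation}
There are scalars $m(\alpha)$ such that the linear form
\[\mu(Q)=\sum_{\gamma(\alpha)=\tau}m(\alpha)c(\alpha)\,Q(\wt\alpha)\]
on $K[\eta_1,\dots,\eta_m]$ has the following properties.
\begin{enumerate}
\item $\mu(1)\neq0$.
\item $\mu(Q)=0$ if $\deg Q<L$ and $Q(\wt\alpha)=0$ for every $\alpha\in\mathcal E$ with $c(\alpha)\neq0$ and $\gamma(\alpha)\in\Gamma^*$.
\end{enumerate}
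\end{proposition}

\begin{proof}
Let $W_i=v^{b_i}u^{a_i}z^{-b_i}\in\overline{\mathcal F}^{pb_i+a_i}$. As a polynomial in $t$, it has degree $b_i$ and leading term $t^{b_i}u^{a_i}z^{-b_i}=Y_i$. Write $W_i=\sum_{\alpha_i\in\mathcal E_i}m_i(\alpha_i)e_{\alpha_i}$, and put $m(\alpha)=\prod_im_i(\alpha_i)$.

The number $\mu(1)$ is the coefficient of $e_\tau=t^{p-1}z$ in $g(W_1,\dots,W_m)$. Only the leading terms $Y_i$ contribute to it. By \eqref{top},
\[g(Y_1,\dots,Y_m)=c_0t^{p-1}z(z-1)^{p-1-\delta},\]
so $\mu(1)=\pm c_0\neq0$.

Next, $\sum_i(pb_i+a_i)=r(p+1)+\eps+L$. So Lemma \ref{vanish} gives
\[\ell\big(g(\theta^{k_1}W_1,\dots,\theta^{k_m}W_m)\big)=0\qquad\text{if }k_1+\dots+k_m<L.\]
Expanding in the eigenvectors of $\theta$, we obtain
\[\sum_{c(\alpha)\neq0}m(\alpha)c(\alpha)\,\ell(e_{\gamma(\alpha)})\,Q(\wt\alpha)=0\qquad\text{if }\deg Q<L.\]
By \eqref{trace}, each $\gamma(\alpha)$ in this sum lies in $\Gamma^*\cup\{\tau\}$. Under the hypothesis of (2), the sum reduces to $\ell(e_\tau)\mu(Q)$, and $\ell(e_\tau)\neq0$.
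\end{proof}

\section{Images of multilinear polynomials on $M_p(K)$}

Before the main theorem, we put the target matrix in a convenient form.

\begin{lemma}\label{normal}
Every nonscalar $A\in M_p(K)$ is similar to a matrix $S+N=\sum a_\gamma e_\gamma$ with $S$ diagonal, $N=\sum_{a=0}^{p-2}n_aE_{a,a+1}$ and $a_\tau=1$. Moreover, $S+\lambda N$ is similar to $A$ for every $\lambda\neq0$.
\end{lemma}

\begin{proof}
If $A$ is not diagonalizable, start from its Jordan form. Otherwise, diagonalize $A$ with the first two entries distinct and add $E_{0,1}$. In both cases we get $S+N$ with $N\neq0$. Conjugation by diagonal matrices multiplies the $n_a$ by arbitrary nonzero scalars. This gives the last assertion, and lets us assume $\sum n_a=-1$. Now $N=n(t)z$ for a polynomial $n$ of degree less than $p$, and the coefficient of $t^{p-1}$ in $n$ is $-\sum_{a\in\F_p}n(a)=1$.
\end{proof}

\begin{theorem}\label{main}
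Let $f$ be a multilinear polynomial with $r_1<\infty$, for instance a noncentral one. Let $V=M_p(K)$ if $\delta(f)=0$, and $V=sl_p(K)$ if $\delta(f)=1$.
\begin{enumerate}
\item For every $A\in V$ there is $\lambda\in K$ such that $A+\lambda I\in f(M_p(K))$.
\item If $f$ is regular, then $V\subseteq f(M_p(K))$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $\eps=1$ for (1) and $\eps=0$ for (2), and keep the notation of Section 3. By Corollary \ref{scalars} we may assume that $A$ is not scalar. So let $A=S+N=\sum a_\gamma e_\gamma$ be as in Lemma \ref{normal}.

\emph{The equations.} Let $R$ be the polynomial ring in variables $w$, $s$ and $\xi_{i,\alpha_i}$, for $1\leq i\leq m$ and $\alpha_i\in\mathcal E_i$. We grade it by
\[\deg\xi_{i,(\beta,d)}=(\mathbf e_i,\beta,d),\qquad\deg w=(0,-1,0),\qquad\deg s=(0,0,1).\]
Write $\xi_\alpha=\prod_i\xi_{i,\alpha_i}$. For $d\in\Z/p\Z$, let $j(d)\in\{0,\dots,p-1\}$ represent $d-1$. For $\gamma=(\beta,d)\in\Gamma$, define
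\[F_\gamma=\sum_{\alpha\in\mathcal E}c_{\alpha,\gamma}\,w^{|\alpha|-\beta-r}\xi_\alpha,\qquad G_\gamma=F_\gamma-a_\gamma\,w^{p-1-\beta}s^{j(d)}F_\tau.\]
By \eqref{support}, these are polynomials, and both are homogeneous of degree
\[\nu_\gamma=((1,\dots,1),\beta+r,d).\]
If $\gamma\neq\tau$, the monomial $w^{p-1-\beta}s^{j(d)}$ is not constant.

Fix $\alpha$ with $\gamma(\alpha)\in\Gamma$, and set to zero all the variables except $\xi_{1,\alpha_1},\dots,\xi_{m,\alpha_m}$. Then $F_{\gamma(\alpha)}$ becomes $c(\alpha)\xi_\alpha$, and so does $G_{\gamma(\alpha)}$ if $\gamma(\alpha)\neq\tau$. By Lemma \ref{multi}(4), every graded prime $P$ of finite codimension $c$ has the following property.
\begin{itemize}
\item[$(*)$] Suppose $c(\alpha)\neq0$. If $\gamma(\alpha)=\tau$ and $F_\tau\in P$, or if $\gamma(\alpha)\in\Gamma^*$ and $G_{\gamma(\alpha)}\in P$, then $Q_c(R/P)$ vanishes at $\wt\alpha$.
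\end{itemize}
Here the codimension of $P$ means that of $R/P$.

\emph{Imposing the equations.} Call a graded prime $P$ of finite codimension $c$ \emph{admissible} if $\mu(Q_c(R/P))\neq0$. The zero ideal is admissible, by Proposition \ref{relation}(1).

Let $G$ be one of $w$, $s$ or $G_\gamma$ with $\gamma\in\Gamma^*$. Then $\lin(\deg G)$ takes the same nonzero value at all the points $\wt\alpha$ with $\gamma(\alpha)=\tau$. Indeed, this value is $-\kappa$ for $w$, it is $1$ for $s$, and it is $\wt(\gamma)-\wt(\tau)$ for $G_\gamma$. Suppose $P$ is admissible of codimension $c$ and $G\notin P$. By Lemma \ref{multi}(2),
\[\mu\big(Q_{c+1}(R/(P+(G)))\big)\neq0.\]
By Lemma \ref{multi}(1), there is an admissible prime of codimension $c+1$ containing $P$ and $G$.

We start from the zero ideal and go through the $L$ polynomials $G_\gamma$, $\gamma\in\Gamma^*$. We apply this step whenever $G_\gamma$ is not yet in the current prime. The result is an admissible prime $P$, of codimension $c\leq L$, which contains all of them.

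\emph{The solutions do not escape.} We claim that $w,s,F_\tau\notin P$. If $F_\tau\in P$, then $(*)$ gives $\mu(Q_c(R/P))=0$, which contradicts admissibility.

Now continue the process with $w$ and then with $s$. We reach an admissible prime $P'\supseteq P+(w,s)$ of codimension $c+k$, where $k\leq2$ is the number of steps actually applied. Let $Q=Q_{c+k}(R/P')$. By Lemma \ref{multi}(3), $\deg Q\leq c+k-2$. By $(*)$, $Q$ vanishes at $\wt\alpha$ whenever $c(\alpha)\neq0$ and $\gamma(\alpha)\in\Gamma^*$. Since $\mu(Q)\neq0$, Proposition \ref{relation}(2) forces
\[L\leq\deg Q\leq c+k-2\leq L+k-2.\]
Hence $k=2$. Both steps were applied, so $w\notin P$ and $s\notin P$. This proves the claim.

\emph{The evaluation.} By the claim, $wsF_\tau$ is a nonzerodivisor on $R/P$, so it is not nilpotent. By Hilbert's Nullstellensatz we can give the variables values in $K$ such that $wsF_\tau\neq0$ and $G_\gamma=0$ for all $\gamma\in\Gamma^*$. Define the matrices
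\[M_i=\sum_{(\beta,d)\in\mathcal E_i}w^\beta\,\xi_{i,(\beta,d)}\,e_{(\beta,d)}\in M_p(K),\]
and put $\omega=w^{r+p-1}F_\tau\neq0$. For $\gamma=(\beta,d)\in\Gamma$, the coefficient of $e_\gamma$ in $f(M_1,\dots,M_m)$ is
\[\sum_\alpha c_{\alpha,\gamma}w^{|\alpha|}\xi_\alpha=w^{\beta+r}F_\gamma=\omega s^{j(d)}a_\gamma.\]
The last equality holds for $\gamma\in\Gamma^*$ because $G_\gamma=0$, and for $\gamma=\tau$ because $a_\tau=1$. In the remaining case $\delta=1$ and $\gamma=(p-1,0)$, and both sides vanish, by \eqref{trace} and because $A$ is traceless.

Now $S$ is a combination of the $e_{(\beta,0)}$, and $N$ of the $e_{(\beta,1)}$. Since $j(0)=p-1$ and $j(1)=0$, we conclude that
\[f(M_1,\dots,M_m)=\omega s^{p-1}\big(S+s^{1-p}N+\lambda I\big)\]
for some $\lambda\in K$, with $\lambda=0$ if $\eps=0$. By Lemma \ref{normal}, the matrix in parentheses is similar to $A+\lambda I$. The theorem follows.
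\end{proof}

This contains Theorem \ref{intro}(1). It also gives the following cases of the Lvov-Kaplansky conjecture.

\begin{corollary}
Let $f$ be regular, for instance of order at most $p-2$. Then $f(M_p(K))\supseteq sl_p(K)$. If all values of $f$ are traceless, then $f(M_p(K))=sl_p(K)$. If $\delta(f)=0$, then $f(M_p(K))=M_p(K)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{intro}(2)]
Let $f(x_1,\dots,x_m)$ be a multilinear Lie polynomial which is not an identity of $psl_p(K)$. Consider the multilinear associative polynomial
\[f'=f([x_1,x_{m+1}],\dots,[x_m,x_{2m}]).\]
Commutators span $sl_p(K)$, so $f'$ is noncentral on $M_p(K)$. Its values are values of $f$ on $sl_p(K)$. By Theorem \ref{main}(1), they meet every coset of $KI$ in $sl_p(K)$. Hence $f$ is surjective on $psl_p(K)$.
\end{proof}

\section{Final Considerations}

We first point out that part (2) of Theorem \ref{main} does not cover all noncentral polynomials.

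\begin{remark}
Let $c(x_1,\dots,x_k)$ be a multilinear central polynomial of $M_p(K)$ which is not an identity. By Theorem \ref{main} it has $r_1=\infty$, that is, $c(\A)\subseteq Z$. Let $e$ be its order, and take $m\geq k$ with $m>e+1$. The polynomial
\[f=c(x_1,\dots,x_{k-1},x_k\cdots x_m)+[\dots[[x_1,x_2],x_3],\dots,x_m]\]
has $r_0=e$ and $r_1=m-1$. So it is noncentral and not regular.
\end{remark}

The proof of Theorem \ref{main} controls $L$ coordinates of $f$, and this is exactly the length of the relations in Proposition \ref{relation}. At most two coordinates are left uncontrolled: the scalar summand when $f$ is not regular, and nonzero traces when $\delta(f)=1$. Settling the following problem would complete the proof of the Lvov-Kaplansky conjecture for $M_p(K)$.

\begin{problem}
Show that one can take $\lambda=0$ in Theorem \ref{main}(1) for polynomials which are not regular. Show also that a polynomial with $\delta(f)=1$, having a value of nonzero trace, attains every matrix of nonzero trace.
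\end{problem}

\end{document}
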